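\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ord}{{\cal O}}

\begin{document}

\title{Many-site coherence revivals at arbitrary tunneling\\ in the extended Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the collapse and revival of first-order coherence in the extended Bose-Hubbard model at arbitrary tunneling, in the limit of large coordination number. If the nearest-neighbor coupling and the mean number of particles adjacent to a site stay finite, the coherence obeys closed two-time integral equations, whereas the Gutzwiller approximation predicts no collapse. Convergence of the many-body evolution is proved on every finite time interval, uniformly in the system size and without truncating the site occupations. The result contains the zero-tunneling formula of Fischer and Xiong. It yields a sharp criterion for the validity of the Gutzwiller approximation at bounded Hartree energy, closed forms for the shift and damping of the many-site revivals, and a tunneling strength beyond which the coherence cannot collapse.
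\end{abstract}

\maketitle

\section{Introduction}

Bosons in an optical lattice are described by the Bose-Hubbard model, in which the tunneling $J$ between adjacent wells competes with an onsite interaction $U$ \cite{Jaksch}. Dipolar particles feel in addition a density-density coupling $V$ between nearest neighbors (NN). The resulting extended model has a much richer phase diagram \cite{Trefzger} and has been realized with magnetic atoms \cite{Baier}.

The couplings can be probed through the collapse and revival of the interference pattern after a quench from the superfluid \cite{Greiner,Will}. Fischer and Xiong \cite{FX} calculated this signal exactly for $J=0$. They found that $V$ multiplies it by a many-site factor, which revives with period $2\pi/V$; related exact solutions exist for Ising spins \cite{FossFeig}. They also noticed that the Gutzwiller product wavefunction misses this factor entirely. Their remedy, amplitudes depending on the NN occupations, is exact at $J=0$. For $J\neq0$ it is an approximation without error control, intended for weak tunneling.

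The influence of tunneling on the onsite revivals has been studied in second-order perturbation theory \cite{FS} and numerically \cite{Wolf,Schachenmayer}. The coherence of dilute polar molecules, pinned or itinerant, has been modeled by numerical cluster expansions \cite{Hazzard}. Nonperturbative control is available for large coordination number $\nu$ \cite{Navez,Byczuk}. In particular, Farhat, P\'erice, and Petrat proved that the Gutzwiller evolution becomes exact for $V=0$ and $J\propto1/\nu$ \cite{FPP}. They suggested an extension to $V\propto1/\nu$, for which $V$ reduces to a Hartree shift. The scaling $V\propto\nu^{-1/2}$ leads to the Gaussian bath of extended dynamical mean-field theory \cite{EDMFT}, and a similar bath appears for quantum circuits on spin glasses \cite{Boulebnane}. In all these limits the individual coupling vanishes, so that the revival at $2\pi/V$ is pushed to infinite times.

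In the following we keep $V$ finite and let the filling $\bar n$ decrease as $1/\nu$. The number of occupied neighbors of a site then remains a discrete fluctuating quantity, and the many-site revivals survive the limit. We show that their evolution is exactly solvable for any $\nu J/V$, in the sense that it reduces to closed equations for one function of two times. Combined with the Gutzwiller evolution of the onsite problem, these give a single formula which is exact at $J=0$ and asymptotically exact at any tunneling, for all bounded fillings at bounded Hartree energy. The underlying geometry is that of classical and quantum hard spheres in high dimension, where only tree-like contacts matter \cite{spheres}, and of the real-time cavity method \cite{Aurell}. To our knowledge, the equations and their derivation are new.

\section{Coherent initial state}

We consider ($\hbar=1$)
\begin{equation}
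\hat H=-J\sum_{\langle ij\rangle}\hat a_i^\dagger\hat a_j
+\frac U2\sum_i\hat n_i(\hat n_i-1)
+\frac V2\sum_{\langle ij\rangle}\hat n_i\hat n_j ,
\label{H}
\end{equation}
where $\langle ij\rangle$ runs over ordered NN pairs. The lattice is any finite graph of $M$ sites in which every site has $\nu$ NNs and two distinct sites have at most $c$ NNs in common. Periodic hypercubic lattices qualify with $c=2$ in every dimension. Initially, each site is in the coherent state of amplitude $\sqrt{\bar n}$. We write
\begin{equation}
\kappa=\nu J,\qquad \lambda=\bar n\nu ,
\end{equation}
so that $\lambda$ is the mean number of particles adjacent to a site and $\lambda V$ is the NN Hartree energy. The signal is $g_1(t)=\langle\hat a_i^\dagger\hat a_j\rangle/\bar n$ with $i\neq j$. For $J=0$ and sites more than two steps apart, it is \cite{FX}
\begin{equation}
g_1=e^{2\bar n(\cos Ut-1)}\,e^{2\lambda(\cos Vt-1)} .
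\label{FX}
\end{equation}

We now define the counterparts of these two factors for $J\neq0$. The first is $g_U=|\phi|^2/\bar n$, where $\phi=\bra\psi\hat a\ket\psi$ and the single-site state $\ket\psi$, initially coherent, obeys
\begin{equation}
i\partial_t\ket\psi=\Big[\frac U2\hat n(\hat n-1)-\kappa(\phi\,\hat a^\dagger+\phi^*\hat a)\Big]\ket\psi .
\label{GW}
\end{equation}
This is also the Gutzwiller prediction for the full Hamiltonian \eqref{H}, since the decoupled NN term $\lambda V\hat n$ only rotates the phase of $\phi$.

The second factor is $g_V=|\varphi|^2$. The amplitude $\varphi(t)$ and a kernel $F(s,t)=F^*(t,s)$ are determined, for $0\le s\le t$, by
\begin{subequations}\label{eqs}
\begin{align}
\varphi(t)&=\int_0^t d\mu(s)\,F(s,t),\label{eqphi}\\
F(s,t)&=\exp\Big[-i\lambda V\int_s^t dr\,R(s,r)\Big],\label{eqF}\\
R(s,t)&=\int_0^t\! d\mu(r)\int_0^t\! d\mu^*(r')\,F(r,r')\,e^{-iV[t-\max(s,r)]}.\label{eqR}
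\end{align}
\end{subequations}
Here
\begin{equation}
d\mu(s)=[\delta(s)+i\kappa\varphi(s)]\,ds ,
\end{equation}
and the delta function counts fully at the lower limit. We show in Appendix \ref{A} that Eqs.~\eqref{eqs} have a unique continuous solution for all times, with $|F|\le1$ and $|\varphi|\le1$. For $\kappa=0$ one finds $R=e^{-iV(t-s)}$ and
\begin{equation}
F(s,t)=\exp\big[\lambda(e^{-iV(t-s)}-1)\big],\quad \varphi(t)=F(0,t),
\label{F0}
\end{equation}
so that $g_Ug_V$ is exactly Eq.~\eqref{FX}.

Our main result is the following.
\emph{Fix $c$, $K\ge1$, and $T$, and suppose that}
\begin{equation}
\bar n,\ |U|,\ |V|,\ |\kappa|,\ \lambda|V|\le K .
\label{hyp}
\end{equation}
\emph{There are constants $C$ and $0<\sigma\le1/2$, depending only on $c$, $K$, and $T$, such that for all $0\le t\le T$ and all $i\ne j$}
\begin{equation}
|g_1(t)-g_U(t)\,g_V(t)|\le C\nu^{-\sigma}.
\label{main}
\end{equation}
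\emph{Moreover,}
\begin{subequations}
\begin{align}
|g_1-g_V|&\le C(\bar n+1/\nu)^{2\sigma},\label{dilute}\\
|g_1-g_U|&\le C(|V|+1/\nu)^{2\sigma}.\label{weak}
\end{align}
\end{subequations}
The proof is given in Appendix \ref{B}. For sufficiently short $T$, the exponent $2\sigma$ may be taken equal to one. The bounds do not depend on $M$, and neither $\nu J/U$ nor $\nu J/V$ has to be small. Averaging over $i$ and $j$ shows that $g_Ug_V$ is also the measured zero-momentum fraction, within the same error.

The central case is Eq.~\eqref{dilute} with $\lambda$, $V$, and $\kappa$ fixed as $\nu\to\infty$. Then $g_U\to1$, and the Gutzwiller approximation predicts a perfectly coherent gas, while the true signal is $g_V$. In the opposite case of fixed $\bar n$ and $V\propto1/\nu$, Eq.~\eqref{weak} establishes, for coherent initial states, the extension suggested in \cite{FPP}.

\section{Adding memory to the Gutzwiller approach}

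To see where Eqs.~\eqref{eqs} come from, consider lists of sites $X=(x_1,\dots,x_k)$ and $Y=(y_1,\dots,y_k)$, with repetitions allowed. Put $\hat a_X=\hat a_{x_1}\cdots\hat a_{x_k}$ and
\begin{equation}
\gamma(X;Y)=\bar n^{-k}\langle\hat a_Y^\dagger\hat a_X\rangle .
\end{equation}
Initially $\gamma=1$, and $g_1=\gamma(j;i)$. Let $V_{xz}$ be $U$ for $x=z$, $V$ for NN sites ($x\sim z$), and zero otherwise, and let $E(X)=\sum_{a<b}V_{x_ax_b}$. The interaction part of \eqref{H} satisfies $[\hat a_X,\hat H_{\rm int}]=[E(X)+\sum_{a,z}V_{x_az}\hat n_z]\hat a_X$. This gives the exact hierarchy
\begin{widetext}
\begin{equation}
\begin{split}
i\partial_t\gamma(X;Y)={}&[E(X)-E(Y)]\gamma(X;Y)
-J\sum_{a}\sum_{z\sim x_a}\gamma(X_{x_a\to z};Y)
+J\sum_{a}\sum_{z\sim y_a}\gamma(X;Y_{y_a\to z})\\
&+\bar n\sum_a\sum_z(V_{x_az}-V_{y_az})\,\gamma(Xz;Yz),
\end{split}
\label{BBGKY}
\end{equation}
where $X_{x_a\to z}$ has one entry replaced by $z$, and $Xz$ has $z$ appended.

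The Gutzwiller approximation solves \eqref{BBGKY} by a product over sites. This fails at finite $V$, because adjacent particles accumulate a phase that depends on how long they have been adjacent. For large $\nu$, however, almost every hop takes a particle away from all of its previous neighbors. The only relevant part of its history is then the time at which it arrived at its present site. There is one such time $s_x$ in the ket and one, $s'_y$, in the bra. For lists without repeated sites, regarded as sets of any size, we therefore take
\begin{equation}
\tilde\gamma(X;Y)=\prod_{x\in X}\int_0^t d\mu(s_x)\prod_{y\in Y}\int_0^t d\mu^*(s'_y)\;
e^{-i\Phi_X(s)+i\Phi_Y(s')}\prod_{z\in X\cup Y}F(s_z,s'_z),
\qquad
\Phi_X(s)=V\!\!\sum_{\substack{\{x,z\}\subset X\\ x\sim z}}\!\![t-\max(s_x,s_z)].
\label{trial}
\end{equation}
\end{widetext}
By convention $s_z=t$ for $z\notin X$ and $s'_z=t$ for $z\notin Y$. The measure $d\mu$ says that a particle has either been present from the start or has arrived from the condensate. The kernel $F$ is the overlap of the states of the surrounding gas for two different arrival times. At $J=0$ all arrival times vanish, and $\Phi_X$ becomes the NN phase of the modified Gutzwiller wavefunction of Ref.~\cite{FX}. In Appendix \ref{B} we prove that \eqref{trial} reproduces the correlation functions of every fixed order $k$ with the accuracy \eqref{dilute}. In particular $\tilde\gamma(j;i)=|\varphi|^2$.

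Equations \eqref{eqs} can be cast in a form close to \eqref{GW}. As shown in Appendix \ref{A}, there are unit vectors $\ket{f_s}$ in an auxiliary Hilbert space with $F(s,t)=\ip{f_t}{f_s}$. The vector $\ket{\chi(t)}=\int_0^td\mu(s)\ket{f_s}$ obeys
\begin{equation}
i\partial_t\ket\chi=-\kappa\ket{f_t}\ip{f_t}{\chi},\qquad \varphi=\ip{f_t}{\chi}.
\label{chi}
\end{equation}
It replaces the Gutzwiller amplitude for a singly occupied site, to which it reduces when all $\ket{f_s}$ are parallel. The loss of coherence is the weight of $\ket\chi$ orthogonal to $\ket{f_t}$, for which we obtain the identity
\begin{equation}
1-g_V=\int_0^t\! d\mu(s)\!\int_0^t\! d\mu^*(s')\,F(s,s')\big[1-e^{-\lambda\ip{\xi_{s'}}{\xi_s}}\big],
\label{loss}
\end{equation}
with
\begin{equation}
\ket{\xi_s}=-iV\int_s^t dr\,e^{-iV(t-r)}\ket{\chi(r)}.
\label{xi}
\end{equation}

Equation \eqref{chi} conserves $\|\chi\|=1$, so $\|\xi_s\|\le|V|t$ and $\ket{\xi_0}=-iVt[\ket{f_0}+\ord(t)]$. The continuous part of $d\mu$ has weight at most $|\kappa|t$. Hence
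\begin{equation}
1-g_V=\lambda V^2t^2\,[1+\ord(t)]
\label{short}
\end{equation}
for $t\le T$, uniformly under the conditions \eqref{hyp}. Since $g_U$ is uniformly close to one at short times [see Eq.~\eqref{gU}], Eqs.~\eqref{main} and \eqref{short} give a sharp criterion. \emph{Along any sequence of models obeying \eqref{hyp} with $\nu\to\infty$, the Gutzwiller prediction for $g_1$ becomes exact on $[0,T]$ if and only if $\bar n\nu V^2\to0$.} No finite value of $\nu J$ removes the failure found in \cite{FX}.

\section{Shift and damping of the revivals}

We now extract explicit predictions from Eq.~\eqref{loss}, taking $V>0$. For small $\lambda$ and arbitrary $\kappa$, we have $F=1$ and $\ket{\chi(r)}=e^{i\kappa r}\ket{f_0}$ at zeroth order. Exchanging the integrations over $s$ and $r$ in \eqref{loss} and \eqref{xi} gives
\begin{equation}
g_V=1-\frac{4\lambda V^2}{(V+2\kappa)^2}\sin^2\frac{(V+2\kappa)t}2+\ord(\lambda^2).
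\label{pair}
\end{equation}
The revival frequency is the energy needed to move two particles from the condensate onto adjacent sites.

For arbitrary fixed $\lambda$ and small $\kappa$, consider the vicinity of the $m$th revival, $t_m=2\pi m/V$. We put $t=t_m(1+u\kappa/V)$ with $u$ bounded. Appendix \ref{Cc} gives
\begin{equation}
1-g_V=(\kappa t_m)^2\big[\lambda(u+2S)^2+\Gamma\big]+\ord(\kappa^3).
\label{peak}
\end{equation}
In terms of the Poisson weights $P_d=e^{-\lambda}\lambda^d/d!$ and the modified Bessel functions $I_0$ and $I_1$,
\begin{align}
S&=\sum_dP_d(P_d-P_{d+1})=e^{-2\lambda}[I_0(2\lambda)-I_1(2\lambda)],\\
\Gamma&=\sum_dP_d^3-\Big(\sum_dP_d^2\Big)^2\nonumber\\
&\quad+\lambda\sum_dP_d(P_{d+1}-P_d)^2-2\lambda S^2 .
\end{align}
The peak lies at $u=-2S$. A measurement of $V$ from the revival period thus returns, to first order in the tunneling,
\begin{equation}
V_{\rm eff}=V+2\nu J\,S(\bar n\nu),
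\label{Veff}
\end{equation}
which agrees with \eqref{pair} as $\lambda\to0$. An analogous linear shift of the onsite revival was found within Gutzwiller theory in \cite{Wolf}.

The height of the shifted peak is $1-\Gamma(\kappa t_m)^2$, with $\Gamma>0$ for every $\lambda>0$. This damping is a many-body effect: $\Gamma=\ord(\lambda^2)$ at small $\lambda$, because an isolated pair revives perfectly. For large $\lambda$, the Gaussian limit of $P_d$ gives $\Gamma\simeq(4/\sqrt{27}-1/2)/(2\pi\lambda)$. Occupied neighbors then protect the revival, since a hop is resonant only if it leaves the number of neighbors unchanged.

Finally, the limit allows a statement for strong tunneling that holds at all times. The function $g_V$ does not depend on $U$, so we may evaluate it from hypercubic lattices with $U=0$. Let $J>0$. The conserved energy per particle is $-\kappa+\lambda V/2$, and the interaction energy is nonnegative. The average of $g_1$ over NN pairs is therefore at least $1-\lambda V/2\kappa$. Equation \eqref{dilute} applies to NN pairs as well as to distant ones, and $\nu\to\infty$ yields
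\begin{equation}
g_V(t)\ge1-\frac{\bar nV}{2J}\qquad\text{for all }t\ge0 .
\label{nocollapse}
\end{equation}
For $J>\bar nV/2$ a finite fraction of the coherence thus survives forever. This makes quantitative the crossover to Gutzwiller behavior at $J\sim\bar nV$ anticipated in \cite{FX}.

\section{Number-squeezed initial state}

The proof of \eqref{dilute} uses only two properties of the initial state. The first is $\gamma(X;X)\le1$ for all $X$. The second is $|\gamma(X;Y)-1|\le4^k\epsilon_0$ for lists of length $k$ without repeated sites. For any such state, \eqref{dilute} holds with $\bar n+1/\nu$ replaced by $\bar n+1/\nu+\epsilon_0$.

Take a product of identical states $\sum_nc_n\ket n$ with $c_n\ge0$ and mean occupation $\bar n\le1$. Assume that they are sub-Poissonian, in the sense that $\langle\hat a^{\dagger l}\hat a^l\rangle\le\bar n^l$ for all $l$. The first property is then immediate. Also $c_0^2\ge1-\bar n$ and $c_1^2\ge\bar n-\bar n^2$, so that $1-\bar n\le\langle\hat a\rangle/\sqrt{\bar n}\le1$. The second property follows with $\epsilon_0=\bar n$. This class includes the maximally squeezed state $\sqrt{1-\bar n}\,\ket0+\sqrt{\bar n}\,\ket1$.

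A condensate of exactly $N=\bar nM$ particles has $\gamma=N(N-1)\cdots(N-k+1)/N^k$ and qualifies with $\epsilon_0=1/N$. In the dilute limit, the many-site revivals are therefore insensitive both to onsite squeezing and to number conservation, at any tunneling.

\section{Conclusion}

We have extended the zero-tunneling formula \eqref{FX} to arbitrary tunneling at large coordination number. The many-site factor becomes the solution of Eqs.~\eqref{eqs}, a mean-field theory in which each particle remembers when it last hopped. It describes the collapse, the revivals at $2\pi/V$, and their shift and damping, all of which are absent from the Gutzwiller evolution.

The result is asymptotic. The exponent $\sigma$ that we obtain decreases quickly with $T$, and our constants give no useful bound for a cubic lattice. Furthermore, under the conditions \eqref{hyp} at least one of the two factors in \eqref{main} approaches unity. Both would remain nontrivial for fixed $\bar n$ and $V\propto\nu^{-1/2}$. There the Hartree energy diverges, our proof does not apply, and we do not expect a product form.

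A possible extension is to include several shells of dipolar neighbors. Another is to calculate the $1/\nu$ correction to \eqref{trial}, at which order the onsite revivals enter the dilute signal.

\appendix

\section{Solution of the two-time equations}\label{A}

Let $\mathcal K$ be the set of continuous positive semidefinite kernels on $[0,T]^2$ with $F(s,s)=1$. It is closed under uniform limits. Each element is a Gram kernel, $F(s,t)=\ip{f_t}{f_s}$, of a continuous family of unit vectors.

Given $F\in\mathcal K$, Eq.~\eqref{eqphi} is a linear Volterra equation and has a unique continuous solution $\varphi$. The vector $\ket\chi$ then obeys \eqref{chi}, whose generator is Hermitian. Thus $\|\chi\|=1$ and $|\varphi|\le1$. Define $\ket{\chi_s(r)}$ by
\begin{equation}
i\partial_r\ket{\chi_s}=V\Theta(r-s)\ket{\chi_s}-\kappa\varphi(r)\ket{f_r}
\label{chis}
\end{equation}
and $\ket{\chi_s(0)}=\ket{f_0}$, where $\Theta$ is the step function. It equals $\ket{\chi(r)}$ for $r\le s$, while for $t\ge s$
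\begin{equation}
\ket{\chi_s(t)}=\int_0^td\mu(r)\,e^{-iV[t-\max(s,r)]}\ket{f_r}.
\label{chisint}
\end{equation}
Hence $R(s,t)=\ip{\chi(t)}{\chi_s(t)}$. Subtracting \eqref{chi} from \eqref{chis} shows that $\ket{\chi_s(t)}-\ket{\chi(t)}$ is the vector $\ket{\xi_s}$ of Eq.~\eqref{xi}.

Let $F^{\rm new}$ be the right side of \eqref{eqF}, extended to a Hermitian kernel. For $s\le t$, Eq.~\eqref{chis} gives
\begin{multline}
\partial_r\ip{\chi_t}{\chi_s}=-iV[\Theta(r-s)-\Theta(r-t)]R(s,r)\\
+i\kappa\varphi\ip{\chi_t}{f_r}-i\kappa\varphi^*\ip{f_r}{\chi_s}.
\end{multline}
We integrate from $0$ to $T$ and set $\beta_s=i\kappa\int_0^Tdr\,\varphi^*\ip{f_r}{\chi_s}$. The result is
\begin{equation}
F^{\rm new}(s,t)=e^{\lambda[\ip{\chi_t(T)}{\chi_s(T)}-1+\beta_s+\beta_t^*]}.
\label{gram}
\end{equation}
Both sides are Hermitian, so this holds for all $s$ and $t$. The entrywise exponential of a Gram kernel is positive semidefinite by the Schur product theorem, and the factors $e^{\lambda\beta_s}e^{\lambda\beta_t^*}$ preserve this property. Since $F^{\rm new}(s,s)=1$ by definition, $F^{\rm new}\in\mathcal K$.

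For $F_1,F_2\in\mathcal K$, let $\Delta(t)$ be the maximum of $|F_1-F_2|$ on $[0,t]^2$. Gronwall's inequality applied to \eqref{eqphi} gives $|\varphi_1(t)-\varphi_2(t)|\le C\Delta(t)$, and then $|R_1(s,t)-R_2(s,t)|\le C\Delta(t)$. The exponents in \eqref{eqF} have nonpositive real part, where the exponential has Lipschitz constant one. Therefore $\Delta^{\rm new}(t)\le C\int_0^t\Delta(r)\,dr$. After $l$ iterations, differences are reduced by $(CT)^l/l!$, so the iteration converges to a fixed point in $\mathcal K$. The same estimate, with $C$ depending on the suprema of the two kernels, gives uniqueness among all continuous solutions. As $T$ is arbitrary, the solution is global.

To obtain \eqref{loss}, use \eqref{gram} for the solution, with $T=t$. Its diagonal gives $1-2\,{\rm Re}\,\beta_t=\|\chi_t(t)\|^2$, and hence
\begin{equation}
F(t,s')F(s,t)=F(s,s')\,e^{-\lambda\ip{\xi_{s'}}{\xi_s}}.
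\label{cross}
\end{equation}
Integrated against $d\mu(s)\,d\mu^*(s')$, the left side gives $|\varphi|^2$, and $F(s,s')$ gives $\|\chi\|^2=1$. This proves \eqref{loss}.

\section{Convergence of the many-body evolution}\label{B}

The lattice is finite, $\hat H$ conserves the particle number, and all moments of that number are finite. The correlation functions therefore exist and obey \eqref{BBGKY}. Below, $b$ and $C$ denote constants depending only on $c$, $K$, and $T$.

\subsection{A bound on the correlation functions}

For $X=Y$ all interaction terms in \eqref{BBGKY} cancel. By the Cauchy-Schwarz inequality, $\rho_k=\max_X\gamma(X;X)$ bounds every $|\gamma(X;Y)|$ of order $k$. Thus $\rho_k(t)\le1+2k|\kappa|\int_0^t\rho_k\,dr$, and
\begin{equation}
|\gamma(X;Y)|\le B^k,\qquad B=e^{2KT}.
\label{apriori}
\end{equation}
That diagonal interactions drop out of moment bounds is also used in \cite{FPP}. What matters here is that \eqref{apriori} retains the scale $\bar n^k$ of the unnormalized correlations, however small $\bar n$ is.

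\subsection{Stability of the hierarchy}

We use the standard method of iterating a hierarchy over short time steps \cite{Spohn}, in the following quantitative form. Suppose that functions $0\le D_k(t)\le2B^k$, $k\ge1$, satisfy $D_k(0)\le4^k\epsilon$ and, for $0\le s\le t\le T$,
\begin{multline}
D_k(t)\le D_k(s)\\
+b\int_s^tdr\,\big[k\max(D_k,D_{k+1})+k^2B^k\epsilon\big].
\label{ineq}
\end{multline}
We claim that
\begin{equation}
D_k(t)\le8(4B)^k\epsilon^{2\sigma},\qquad 2\sigma=2^{-\lceil T/\tau\rceil},
\label{stable}
\end{equation}
where $\tau=1/(16bB)$.

We may assume $\epsilon\le1$. The quantities $d_k=\max_{l\le k}D_l/(2B^l)$ are at most one and obey
\begin{equation}
d_k(t)\le d_k(s)+bB\int_s^tdr\,(k\,d_{k+1}+k^2\epsilon).
\end{equation}
For $t\le s+\tau$, iteration gives
\begin{equation}
d_k(t)\le\sum_{l\ge0}\binom{k+l-1}{l}\frac{d_{k+l}(s)+(k+l)^2\epsilon}{16^l}.
\end{equation}
The remainder of the iteration vanishes, because $d_k\le1$ and the binomial coefficient is at most $2^{k+l}$.

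Suppose that $d_k(s)\le4^k\eta$ for all $k$, with $\eta\ge\epsilon$. Using $k^2\le4^k$, the sum is at most $4\cdot8^k\eta$. Since $d_k\le\sqrt{d_k}$, it follows that $d_k(t)\le4^k\cdot2\sqrt\eta$. Each time step thus replaces $\eta$ by $2\sqrt\eta$. Starting from $\eta=\epsilon$, we have $\eta=4(\epsilon/4)^{2^{-n}}$ after $n$ steps, which proves \eqref{stable}. During the first step the bound $4\cdot8^k\epsilon$ is linear in $\epsilon$.

\subsection{Low filling}

Let $D_k$ be the maximum of $|\gamma-\tilde\gamma|$ over pairs of lists of length $k$ without repeated sites. The measure $d\mu$ has total variation at most $1+|\kappa|t$, and $|F|\le1$. Hence $|\tilde\gamma|\le B^k$ and $D_k\le2B^k$. At $t=0$, $\tilde\gamma=1$.

The time $t$ enters \eqref{trial} in the phases, in the upper limits, and in the factors $F$ of sites belonging to only one of $X$ and $Y$. Setting $s_x=t$ in the integrand is the same as deleting $x$ from $X$, and $i\partial_tF(s,t)=\lambda VR(s,t)F(s,t)$. Therefore
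\begin{widetext}
\begin{equation}
\begin{split}
i\partial_t\tilde\gamma(X;Y)={}&[E(X)-E(Y)]\tilde\gamma(X;Y)
-\kappa\sum_{x\in X}\varphi\,\tilde\gamma(X\setminus x;Y)
+\kappa\sum_{y\in Y}\varphi^*\tilde\gamma(X;Y\setminus y)\\
&+\lambda V\sum_{x\in X\setminus Y}\tilde\gamma[R(s_x,t)]
-\lambda V\sum_{y\in Y\setminus X}\tilde\gamma[R^*(s'_y,t)],
\end{split}
\label{trialeq}
\end{equation}
\end{widetext}
where $\tilde\gamma[h]$ denotes the integral \eqref{trial} with a factor $h$ inserted. Every summand is bounded by $B^{k+1}$.

Call an NN $z$ of a site $x\in X\cup Y$ \emph{free} if $z\notin X\cup Y$ and $z$ has no NN in $X\cup Y$ other than $x$. Each other site of $X\cup Y$ excludes at most $c+1$ candidates, so at most $2k(c+1)$ NNs of $x$ are not free. For free $z$, the integrals over the times belonging to $z$ can be done using \eqref{eqphi} and \eqref{eqR}:
\begin{align}
\tilde\gamma(X_{x\to z};Y)&=\varphi\,\tilde\gamma(X\setminus x;Y),&&x\in X,\nonumber\\
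\tilde\gamma(Xz;Yz)&=\tilde\gamma[R(s_x,t)],&&x\in X\setminus Y .
\label{free}
\end{align}
The corresponding identities for sites of $Y$ contain $\varphi^*$ and $R^*$. In \eqref{BBGKY}, the terms $\bar nV\gamma(Xz;Yz)$ from a site in $X\cap Y$ cancel. The remaining terms with $z\sim x$ come in groups of $\nu$, one group for each summand of \eqref{trialeq}, and $\kappa=\nu J$, $\lambda V=\nu\bar nV$.

Now subtract \eqref{trialeq} from \eqref{BBGKY}. The real number $E(X)-E(Y)$ only rotates the phase of $\gamma-\tilde\gamma$. By \eqref{free}, the free neighbors contribute differences $\gamma-\tilde\gamma$ on lists without repeated sites, in total at most
\begin{equation}
2k(|\kappa|+\lambda|V|)\max(D_k,D_{k+1}).
\end{equation}
By \eqref{apriori}, the other neighbors and the terms proportional to $\bar nU$ contribute at most
\begin{equation}
\Big[\frac{8(c+1)k^2}{\nu}(|\kappa|+\lambda|V|)+2k\bar n|U|\Big]B^{k+1}.
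\end{equation}
This is \eqref{ineq} with $\epsilon=\bar n+1/\nu$. Equation \eqref{stable} gives the result for all $k$, and $k=1$ is \eqref{dilute}. An initial error $D_k(0)\le4^k\epsilon_0$ is accommodated by adding $\epsilon_0$ to $\epsilon$.

\subsection{Weak NN coupling}

Equation \eqref{GW} is globally well posed \cite{FPP}. For coherent initial data this can also be seen directly. For bounded $\phi$, the $l$th term of the Dyson series in $\kappa$ is bounded by a constant to the power $l$ divided by $\sqrt{l!}$, also after multiplication by any fixed power of $\hat n$. All moments are therefore finite, and $\langle\hat a\rangle$ is a causal Lipschitz function of $\phi$. Iteration gives a unique local solution, which extends to all times by the bound on $\phi$ below.

The moments $m_{uw}=\bar n^{-(u+w)/2}\bra\psi\hat a^{\dagger w}\hat a^u\ket\psi$ obey
\begin{align}
i\partial_tm_{uw}={}&\frac U2[u(u-1)-w(w-1)]m_{uw}\nonumber\\
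&+\bar nU(u-w)m_{u+1,w+1}\nonumber\\
&-\kappa u\,m_{10}m_{u-1,w}+\kappa w\,m_{01}m_{u,w-1}.
\label{moments}
\end{align}
In particular $m_{11}=1$, so that $|m_{10}|\le1$. The Cauchy-Schwarz inequality then gives $\partial_t\sqrt{m_{uu}}\le|\kappa|u\sqrt{m_{u-1,u-1}}$, and by induction $|m_{uw}|\le(1+|\kappa|t)^{u+w}$. The equation for $m_{10}$ implies
\begin{equation}
|m_{10}-e^{i\kappa t}|\le C\bar nt,\qquad 0\le1-g_U\le C\bar nt .
\label{gU}
\end{equation}

For arbitrary lists of length $k$, with multiplicities $u_z$ in $X$ and $w_z$ in $Y$, set $\gamma^{\rm G}=\prod_zm_{u_zw_z}$. Then $|\gamma^{\rm G}|\le B^k$. We insert $\gamma^{\rm G}$ into \eqref{BBGKY} and compare with \eqref{moments}. All terms containing $U$ match exactly. The hopping terms match whenever the target site lies outside $X\cup Y$, which leaves at most $4k^2$ exceptions of weight $|J|$. The NN part of $E(X)-E(Y)$ is at most $k^2|V|$ in modulus. Finally, $\gamma^{\rm G}(Xz;Yz)=\gamma^{\rm G}(X;Y)$ for $z\notin X\cup Y$. The terms proportional to $\bar nV$ thus cancel between $X$ and $Y$, up to $4k^2$ exceptions of weight $\bar n|V|\le K/\nu$.

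Hence $\gamma^{\rm G}$ solves \eqref{BBGKY} with a residual of at most $Ck^2B^k(|V|+1/\nu)$. The maximum of $|\gamma-\gamma^{\rm G}|$ over all lists of length $k$ then satisfies \eqref{ineq} with $\epsilon=|V|+1/\nu$. Choosing $b$ large enough for both comparisons, we obtain \eqref{weak} with the same $\sigma$.

It remains to deduce \eqref{main}. If $\bar n\le\nu^{-1/2}$, it follows from \eqref{dilute} and \eqref{gU}. Otherwise $\lambda|V|\le K$ forces $|V|\le K\nu^{-1/2}$ and $\lambda V^2\le K^2\nu^{-1/2}$, and it follows from \eqref{weak} and \eqref{short}.

\section{Expansion about a revival}\label{Cc}

Fix $\lambda$, $V$, and $m$. Since $|F|,|\varphi|\le1$, Eqs.~\eqref{eqs} show that $F$ and $\varphi$ differ from \eqref{F0} by $\ord(\kappa)$ on bounded time intervals. At $t=t_m(1+u\kappa/V)$ we have $e^{-iVt}=1-iu\kappa t_m+\ord(\kappa^2)$, and \eqref{chisint} gives
\begin{align}
\ket{\xi_0}&=i\kappa\ket{\zeta_u}+\ord(\kappa^2),\nonumber\\
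\ket{\xi_s}&=(e^{iVs}-1)\ket{f_0}+\ord(\kappa).
\end{align}
Here and below,
\begin{align}
\ket{\zeta_u}&=\int_0^{t_m}\!ds\,\varphi(s)(e^{iVs}-1)\ket{f_s}-ut_m\ket{f_0},\nonumber\\
\ket y&=\int_0^{t_m}\!ds\,\varphi(s)\ket{f_s}.
\end{align}
We split \eqref{loss} according to whether two, one, or none of the measures contribute their delta function. In the last part we use \eqref{cross} and $F(s,t)=F(s,0)+\ord(\kappa)$. This yields
\begin{multline}
\frac{1-g_V}{\kappa^2}=\lambda\|\zeta_u\|^2+2\lambda\,{\rm Re}\big[\ip{\zeta_u}{f_0}\ip{f_0}{\zeta_0}\big]\\
+\|y\|^2-|\ip{f_0}{y}|^2+\ord(\kappa).
\label{three}
\end{multline}
The scalar products may be evaluated at $\kappa=0$. There \eqref{F0} is represented by $\ket{f_s}=\sum_d\sqrt{P_d}\,e^{iVds}\ket d$ with orthonormal $\ket d$, and $\varphi(s)=\sum_dP_de^{-iVds}$. Integration over $m$ periods gives
\begin{align}
\ket y&=t_m\sum_d\sqrt{P_d}\,P_d\ket d,\nonumber\\
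\ket{\zeta_u}&=t_m\sum_d\sqrt{P_d}\,(P_{d+1}-P_d-u)\ket d .
\end{align}
In particular $\ip{f_0}{\zeta_u}=-t_m(S+u)$. Inserting these expressions into \eqref{three} and completing the square in $u$ gives \eqref{peak}.

To see that $\Gamma>0$, regard $d$ as a Poisson variable of mean $\lambda$. Then
\begin{equation}
\Gamma=\lambda\,{\rm Var}(P_{d+1}-P_d)+\big[{\rm Var}(P_d)-\lambda S^2\big].
\end{equation}
The first term is positive. The bracket is nonnegative by the Cauchy-Schwarz inequality, because ${\rm Cov}(P_d,d)=-\lambda S$ and ${\rm Var}(d)=\lambda$.

\end{document}
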